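\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bq}{\mathbf q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\KK}{\mathbb K}

\begin{document}

\begin{center}
{\Large\bf Hamiltonization of a Mass Point\\ with a Polynomial Nonholonomic
Constraint\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small
\textbf{Abstract.} We find all constraints
$\dot q_3=a_1(q_1,q_2)\dot q_1+a_2(q_1,q_2)\dot q_2$ with polynomial
coefficients of arbitrary degree for which the reduced equations of a free
mass point in $\mathbb R^3$ are conformally Hamiltonian. Up to motions of the
plane $(q_1,q_2)$, the nonholonomic ones form two families, whose members of
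degree one are the nonholonomic oscillator and the Heisenberg system. The
first family reduces to motion on a plane and the second to motion on a
surface of revolution, and both are integrable when there is no potential.
For every other polynomial nonholonomic constraint the free system has no
smooth invariant measure. This solves, in the polynomial case, the
parameterization and integrability problems of Bizyaev, Borisov and Mamaev.
We show that the classification fails for rational and for real-analytic
coefficients. We also answer the question of the same authors on projective
transformations: the oscillator and the Heisenberg system are equivalent
after reduction, but not in $\mathbb R^3$.
\end{quote}

\section{Introduction}

This paper deals with the Hamiltonization problem for a mass point in
Euclidean space subject to one nonholonomic constraint of Chaplygin type.
After reduction the system has two degrees of freedom. By Chaplygin's
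reducing multiplier theorem \cite{Ch}, it becomes Hamiltonian in a new time
if it has an invariant measure whose density depends only on the position.

Bizyaev, Borisov and Mamaev \cite{BBM} studied three constraints for a mass
point, all with polynomial coefficients. They reduced the nonholonomic
oscillator to motion on a plane and the Heisenberg system to motion on a
sphere, and they showed that the Blackall constraint has no reducing
multiplier. They asked for a parameterization of all constraints that have
one, whether the resulting free systems are integrable, and whether the
systems they had considered are related by projective transformations.

General criteria for an invariant measure are known \cite{CCLM,FGM,GM,CB}.
They allow one to test a given constraint. Regarded as a condition on the
constraint, however, the criterion is one nonlinear partial differential
equation for two functions, and these works do not describe its solutions.
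The papers \cite{Ts,GST} keep the linear constraints of \cite{BBM} and look
for integrable potentials. Certain nonlinear generalizations of the
oscillator are treated in \cite{BFM,BM}. We know of no earlier
classification of the polynomial constraints.

Here we obtain this classification in every degree (Theorem~\ref{main}). It
turns out that an invariant measure forces a polynomial constraint to have an
additional Euclidean symmetry, either translational or rotational. As a
consequence, all these systems are integrable without potential
(Theorem~\ref{geom}). We then determine which of them are projectively
equivalent to the Heisenberg system (Theorem~\ref{proj}).

\section{Equations of motion}

Let $q_1,q_2,q_3$ be the Cartesian coordinates of a point of unit mass, and
write $\bq=(q_1,q_2)=(x,y)$ and $r^2=x^2+y^2$. The Lagrangian and the
constraint are
\begin{equation}\label{con}
L=\tfrac12(\dot q_1^2+\dot q_2^2+\dot q_3^2)-U(\bq),\qquad
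\dot q_3=a_1(\bq)\dot q_1+a_2(\bq)\dot q_2 .
\end{equation}
Put
$$
\ba=(a_1,a_2),\qquad W=1+a_1^2+a_2^2,\qquad
\kappa=\frac{\partial a_1}{\partial y}-\frac{\partial a_2}{\partial x}.
$$
Except in Section~\ref{nonpol}, $a_1$ and $a_2$ are real polynomials, and $d$
denotes the larger of their degrees. We assume that the constraint is
nonholonomic in the sense that $\kappa\not\equiv0$. In particular $d\ge1$.

The equations with an undetermined multiplier are
$\ddot\bq=-\nabla U-\lambda\ba$ and $\ddot q_3=\lambda$. Differentiating the
constraint gives $\lambda$, and we arrive at the reduced system
\begin{equation}\label{red}
\dot\bq=\bv,\qquad \dot\bv=-\nabla U-\lambda\ba,\qquad
\lambda=\frac1W\Bigl(\sum_{i,j=1}^2\frac{\partial a_i}{\partial q_j}v_iv_j
-(\ba,\nabla U)\Bigr).
\end{equation}
We call the system {\it free\/} if $U=0$.

\begin{rem}
A kinetic energy with any constant positive definite matrix is brought to the
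form \eqref{con} by a triangular linear change of coordinates, which keeps
the constraint polynomial and of the same form. Our results therefore cover
this case as well.
\end{rem}

\section{Invariant measure and classification of constraints}

{\bf Invariant measure.} The divergence of the vector field \eqref{red}
with respect to $d\bq\,d\bv$ is
$$
-\frac1W\sum_{i,k}a_k\Bigl(\frac{\partial a_i}{\partial q_k}
+\frac{\partial a_k}{\partial q_i}\Bigr)v_i
=\bigl(\tfrac12\eta-d\ln W\bigr)(\bv),
$$
where
\begin{equation}\label{eta}
\eta=\frac{2\kappa}{W}\,(a_1\,dy-a_2\,dx).
\end{equation}
Suppose that the free system preserves a measure $\mu(\bq,\bv)\,d\bq\,d\bv$
with positive $C^1$ density near some point $(\bq_0,0)$. Since $\dot\bv$ is
quadratic in $\bv$, the terms of first order in $\bv$ in the Liouville
equation give $d\ln\mu(\bq,0)=d\ln W-\frac12\eta$. Hence
\begin{equation}\label{closed}
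d\eta=0
\end{equation}
near $\bq_0$, and by analyticity on the whole plane. This is equation (15) of
\cite{BBM}. The passage to $\bv=0$ is a known argument, see \cite{CCLM,GM}.

\smallskip
{\bf Reducing multiplier.} Conversely, let \eqref{closed} hold and define
$\cN(\bq)>0$ by $\eta=-2\,d\ln\cN$. Then the measure $\cN W\,d\bq\,d\bv$ is
invariant for every $U$. The reducing multiplier theorem (\cite{Ch}, see also
\cite[Section~3]{BBM}) states that in the time $d\tau=\cN dt$ the system
\eqref{red} is the natural Hamiltonian system with potential $U$ and metric
\begin{equation}\label{G}
G=\cN^2\bigl(dx^2+dy^2+(a_1dx+a_2dy)^2\bigr).
\end{equation}

We call a vector field {\it conformally Hamiltonian\/} if it is a positive
smooth multiple of a field that is Hamiltonian for some smooth symplectic
form. The factor may depend on the velocities, and neither the form nor the
Hamiltonian is prescribed. Such a field preserves the symplectic volume
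divided by the factor. We have thus obtained the following known criterion.

\begin{pro}\label{crit}
Each of the following properties is equivalent to \eqref{closed}:
\begin{itemize}
\item[\rm(a)] the free system has an invariant measure with positive $C^1$
density near some point $(\bq_0,0)$;
\item[\rm(b)] the free system is conformally Hamiltonian near some point
$(\bq_0,0)$;
\item[\rm(c)] for every smooth $U$, the system \eqref{red} is conformally
Hamiltonian on the entire phase space, with a factor $\cN(\bq)$.
\end{itemize}
\end{pro}

We call a constraint with these properties {\it Hamiltonizable}. Our main
result lists all such constraints.

\begin{teo}\label{main}
A polynomial nonholonomic constraint \eqref{con} is Hamiltonizable if and
only if a Euclidean motion of the plane $(q_1,q_2)$ brings it to one of the
forms
\begin{align}
\dot q_3&=h(q_2)\,\dot q_1, &&h\ne\mathrm{const},\tag{I}\label{I}\\
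\dot q_3&=h(q_1^2+q_2^2)\,(q_2\dot q_1-q_1\dot q_2), &&h\ne0,
\tag{II}\label{II}
\end{align}
where $h$ is a real polynomial in one variable.
\end{teo}

Sufficiency is immediate: $\eta$ is a function of $y$ times $dy$ in case
\eqref{I}, and a function of $r$ times $dr$ in case \eqref{II}. Necessity is
proved in the next section.

\begin{rem}
The polynomial constraints of degree at most $d$ depend on $(d+1)(d+2)$
parameters, and the Hamiltonizable nonholonomic ones on at most $d+2$.
Constraints of type \eqref{II} have odd degree. Hence a nonholonomic
constraint of even degree is never Hamiltonizable unless its coefficients are
constant along some direction. The Blackall constraint
$\dot q_3=q_1q_2\dot q_1$ is a special case.
\end{rem}

\section{Proof of the classification theorem}

Assume \eqref{closed}. The form $\eta$ has no real poles, and we study it near
the complex curve $W=0$ at infinity. The tools are the classical Puiseux
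series and Newton polygons \cite{Wa}. The degree functions used below are
valuations of the kind studied in \cite{FJ}. For the use of Puiseux series in
finding invariant curves of planar vector fields, see \cite{De}.

Introduce
$$
z=x+iy,\quad w=x-iy,\quad A=a_1+ia_2,\quad B=a_1-ia_2,\quad
b=A_z-B_w=-i\kappa,
$$
and regard $z,w$ as independent complex variables. The polynomials $A,B,b$
are nonzero. Since $\ba$ is real, $B$ is obtained from $A$ by interchanging
$z,w$ and conjugating the coefficients. We have
\begin{equation}\label{PQ}
W=1+AB,\qquad \eta=P\,dz+Q\,dw,\qquad P=\frac{bB}W,\qquad Q=-\frac{bA}W,
\end{equation}
and \eqref{closed} reads $P_w=Q_z$. We also write $\cP=zP$ and $\cQ=wQ$.

\subsection{Leading Terms at Infinity}

Let $\KK$ be the algebraically closed field of formal Puiseux series in
descending powers of $w$ with complex coefficients. For $\gamma\in\KK$, let
$\deg\gamma$ be its largest exponent, and let $\gamma'=d\gamma/dw$.

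Fix a {\it center\/} $\gamma\in\KK$ and a rational number $\rho$. Substituting
$z=\gamma+tw^\rho$ into a nonzero function $F\in\KK(z)$, we get
$$
F=\widehat F(t)\,w^{\nu(F)}+\text{lower powers of }w,\qquad
0\ne\widehat F\in\mathbb C(t).
$$
We write $\nu_\rho$ when $\rho$ varies, and put $\nu(0)=-\infty$. The
notation $F_1\simeq F_2$ means $\nu(F_1-F_2)<\nu(F_1)$. Under multiplication
the degrees $\nu$ add and the leading coefficients $\widehat F$ multiply. For
a polynomial $F=\sum F_k(z-\gamma)^k$ we have
$\nu_\rho(F)=\max_k(\deg F_k+k\rho)$, which defines $\nu_\rho$ for all real
$\rho$. This formula and the factorization of polynomials over $\KK$ give the
following standard facts.

\begin{itemize}
\item[(A)] The function $\rho\mapsto\nu_\rho(F)$ is continuous and consists of
finitely many affine pieces with rational coefficients. For a polynomial $F$
it is convex and nondecreasing. If $\rho$ is slightly increased (decreased),
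$\widehat F$ is replaced by its leading term $ct^n$ as $t\to\infty$
(as $t\to0$), and the slope on that side is $n$.

\item[(B)] Let $\zeta=\gamma+t_0w^\rho+\dots$, where $t_0\in\mathbb C$ and
the dots denote lower powers of $w$. Replacing the center $\gamma$ by $\zeta$
preserves $\nu_\rho$ and shifts $t$ by $t_0$. For a polynomial $F$ we have
$F(\zeta)=\widehat F(t_0)w^{\nu(F)}+\dots$. The multiplicity of $t_0$ as a
root of $\widehat F$ is the number of roots of $F$ of the form
$\gamma+t_0w^\rho+\dots$, counted with multiplicity.

\item[(C)] We have $\nu(F_z)\le\nu(F)-\rho$. Equality holds exactly when
$\widehat F$ is nonconstant, and then the leading coefficient of $F_z$ is
$d\widehat F/dt$. The derivation $\delta=\partial_w+\gamma'\partial_z$
annihilates $z-\gamma$, and so $\nu(\delta F)\le\nu(F)-1$.
\end{itemize}

For any center $\gamma$, the equation $P_w=Q_z$ can be written as
\begin{equation}\label{T}
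\delta P=T_z,\qquad\text{where}\qquad T=Q+\gamma'P=\frac{bE}{W},\qquad
E=\gamma'B-A.
\end{equation}

\subsection{The Translational Case}

The first lemma shows that a branch of $W=0$ on which $\eta$ has residue one
is a straight line.

\begin{lem}\label{line}
Let $\gamma\in\KK$ be a simple root of $W$ with $b(\gamma)\ne0$, and let $c$
be the value of $bB/W_z$ at $z=\gamma$. Then $c$ is a constant. If $c=1$,
then $\gamma''=0$.
\end{lem}

\begin{proof}
Expand \eqref{T} in powers of $z-\gamma$. Both $P$ and $T$ have at most simple
poles, and the residue of $P$ is $c$. The polar part of $\delta P$ is
$c'/(z-\gamma)$, while that of $T_z$ is a multiple of $(z-\gamma)^{-2}$. Both
must vanish. Hence $c'=0$ and $E(\gamma)=0$.

On the branch $z=\gamma$ we therefore have $A=\gamma'B$ and $\gamma'B^2=-1$.
Moreover, on this branch,
$$
(1-c)W_z=W_z-bB=AB_z+BB_w=B\,\delta B .
$$
If $c=1$, then $B$ is constant along the branch, and so is
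$\gamma'=-B^{-2}$.
\end{proof}

\begin{lem}\label{simple}
If $\chi(t)$ is a nonconstant complex polynomial, then $1+\chi^2$ has at least
two simple roots.
\end{lem}

\begin{proof}
Let $n=\deg\chi$. A root of multiplicity $e\ge2$ is a root of $d\chi/dt$ of
multiplicity $e-1\ge e/2$. So the multiple roots account for at most $2(n-1)$
of the $2n$ roots.
\end{proof}

The next lemma is the main step of the proof.

\begin{lem}\label{pole}
Take the center $0$ and a rational $\rho_0\ne0$ with $\nu_{\rho_0}(AB)>0$. Let
$F$ be one of the functions $\cP,\cQ$, chosen so that
$\nu_{\rho_0}(F)=\max(\nu_{\rho_0}(\cP),\nu_{\rho_0}(\cQ))$. If $\widehat F$
has a pole at a point $t_0\in\mathbb C\setminus\{0\}$, then the constraint is
of type \eqref{I}.
\end{lem}

\begin{proof}
By \eqref{PQ}, $\widehat W(t_0)=0$. By (B), $W$ has a root
$\gamma=t_0w^{\rho_0}+\dots$. For the rest of the proof we take $\gamma$ as
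the center and let $\rho$ decrease from $\rho_0$. Note that
$\nu_\rho(z)=\rho_0$ for $\rho\le\rho_0$, and that $\deg\gamma'=\rho_0-1$
because $\rho_0\ne0$.

Since $AB=-1$ at $z=\gamma$, the convex nondecreasing function $\nu_\rho(AB)$
vanishes for all sufficiently negative $\rho$. Let $\rho_1<\rho_0$ be its
largest zero. For $\rho\ge\rho_1$ its right slope is positive. Hence
$\widehat A\widehat B$ is nonconstant there, and $\nu(W)=\nu(AB)$. Put
$$
g(\rho)=\nu_\rho(T)-\nu_\rho(\gamma'P)=\nu_\rho(E)-\nu_\rho(\gamma'B),
$$
with $g\equiv-\infty$ if $E=0$. We make two observations for rational
$\rho\in[\rho_1,\rho_0)$.

\smallskip
(i) {\it If $g(\rho)\ge0$, then $\nu(T)$ is constant in a neighborhood of
$\rho$.} Indeed, by \eqref{T} and (C),
$$
\nu(T_z)\le\nu(P)-1=\nu(\gamma'P)-\rho_0\le\nu(T)-\rho_0<\nu(T)-\rho .
$$
So $\widehat T$ is constant, and (A) applies.

\smallskip
(ii) {\it If $g(\rho)<0$, then $\widehat A$ is proportional to $\widehat B$,
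$bB\simeq W_z$, and $\nu(P)=-\rho$.} Indeed, $A\simeq\gamma'B$, so
$\widehat A$ and $\widehat B$ are proportional and nonconstant. In the
identities
$$
b=2\gamma'B_z-E_z-\delta B,\qquad W_z=2\gamma'BB_z-(EB)_z
$$
the first term on each right-hand side dominates. This follows from (C),
which gives
\begin{gather*}
\nu(\gamma'B_z)=\nu(\gamma'B)-\rho,\qquad
\nu(\delta B)\le\nu(\gamma'B)-\rho_0,\\
\nu(E_z)\le\nu(E)-\rho,\qquad \nu((EB)_z)\le\nu(EB)-\rho.
\end{gather*}
Thus $bB\simeq W_z$ and $\nu(P)=\nu(W_z)-\nu(W)=-\rho$.

\smallskip
We claim that $g<0$ on $[\rho_1,\rho_0)$. For $\rho\le\rho_0$ consider
$$
M(\rho)=\max(\nu_\rho(\cP),\nu_\rho(\cQ))
=1+\max(\nu_\rho(\gamma'P),\nu_\rho(T)).
$$
With the new center, the pole of $\widehat F$ is at $t=0$. By (A), $M$ is
therefore affine with negative slope on some interval
$(\rho_0-\varepsilon,\rho_0)$. For small $\varepsilon$, either $g<0$ or
$g\ge0$ throughout this interval. In the second case $M=1+\nu(T)$, which
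contradicts (i). So $g<0$ just to the left of $\rho_0$.

Suppose that $g$ has a zero in $[\rho_1,\rho_0)$, and let $\rho_*$ be the
largest one. It is rational. By (ii),
$$
g(\rho)=\nu_\rho(T)-(\rho_0-1)+\rho\qquad\text{on }(\rho_*,\rho_0).
$$
By (i), $\nu_\rho(T)$ is constant near $\rho_*$. Hence $g>0$ just to the right
of $\rho_*$, a contradiction. The claim is proved.

Now take $\rho=\rho_1$. Then $\nu(W)=\nu(AB)=0$, and by (ii)
$\widehat W=1+\chi^2$ for a nonconstant polynomial $\chi$. By
Lemma~\ref{simple} and (B), $W$ has simple roots
$$
\zeta_j=\gamma+t_jw^{\rho_1}+\dots,\qquad j=1,2,
$$
where $t_1\ne t_2$ are simple roots of $\widehat W$. Since $bB\simeq W_z$,
the values of $bB$ and $W_z$ at $\zeta_j$ have the same nonzero leading term.
By Lemma~\ref{line} their ratio is a constant, so it equals one, and
$\zeta_j''=0$.

Both $\zeta_j$ begin with $t_0w^{\rho_0}$, where $\rho_0\ne0$. Hence
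$\zeta_j=t_0w+c_j$ with $c_j\in\mathbb C$, and
$\rho_1=\deg(\zeta_1-\zeta_2)=0$. By (B), the equality $\nu_{\rho_1}(W)=0$
now says that the polynomial $W(t_0w+c_1+t,\,w)$ does not depend on $w$.

Thus $W$ is annihilated by a nonzero constant complex vector field. Being
real, it is annihilated by the real and imaginary parts of this field. After
a rotation, $W=1+a_1^2+a_2^2$ does not depend on $x$. The real polynomials
$a_1,a_2$ are then bounded in $x$ for each $y$, so they depend only on $y$.
Condition \eqref{closed} says that $a_2\kappa/W$ is constant, where
$\kappa=da_1/dy\not\equiv0$. This ratio tends to zero as $y\to\infty$, and
therefore $a_2=0$.
\end{proof}

\subsection{The Rotational Case}

From now on we assume that the constraint is not of type \eqref{I}, and the
center is $0$. Thus $\nu_\rho(z^iw^j)=i\rho+j$. The {\it leading form\/} of a
polynomial in $z,w$ is the sum of its terms of the highest degree $\nu_\rho$.

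If $\nu(AB)>0$, then $W\simeq AB$, so that
\begin{equation}\label{lead}
\cP\simeq\frac{zb}A,\qquad \cQ\simeq-\frac{wb}B .
\end{equation}
Further, \eqref{closed} is equivalent to $w\cP_w=z\cQ_z$. Comparing the terms
of degree zero, we find that for every rational $\rho$
\begin{equation}\label{const}
\nu(\cP)=\nu(\cQ)=0\quad\Longrightarrow\quad
\rho\,\widehat\cP+\widehat\cQ=\mathrm{const}.
\end{equation}

\begin{lem}\label{prop}
Let $J$ be an open interval, not containing $0$, on which $\nu_\rho(AB)>0$.
Suppose that $\nu(\cP)=\nu(\cQ)=0$ at one rational point of $J$. Then there
are nonzero constants $\sigma,\omega$ such that $\cP\simeq\sigma$ and
$\cQ\simeq\omega$ throughout $J$. For $\rho\in J$, every monomial $z^iw^j$ of
the leading form of $b$ satisfies
\begin{equation}\label{edge}
\frac{i+1}\sigma+\frac{j+1}\omega=1 .
\end{equation}
\end{lem}

\begin{proof}
Since $b=A_z-B_w$, we have $\nu(b)\le\max(\nu(A/z),\nu(B/w))$. By
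\eqref{lead}, $\nu(\cP)$ and $\nu(\cQ)$ are therefore never both positive
on~$J$.

Let $\nu(\cP)=\nu(\cQ)=0$ at a rational $\rho\in J$. By Lemma~\ref{pole},
$\widehat\cP$ and $\widehat\cQ$ are Laurent polynomials in $t$. If one of them
is nonconstant, then by \eqref{const} they have a common pole at $t=0$ or at
$t=\infty$. By (A), both degrees then become positive on one side of $\rho$,
which is impossible. So both leading coefficients are constant. By (A), they
keep their values near $\rho$, and the degrees remain zero.

The subset of $J$ on which both degrees vanish is closed in $J$. Its boundary
points in $J$ would be rational, and we have just seen that there are none.
So it is all of $J$, and the first assertion follows.

Now \eqref{lead} gives $A\simeq zb/\sigma$ and $B\simeq-wb/\omega$. The
leading form $b_*$ of $b$ thus satisfies
$b_*=(zb_*)_z/\sigma+(wb_*)_w/\omega$, which is \eqref{edge}.
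\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We follow the leading terms as $\rho$ decreases from $1$.

\smallskip
{\bf Step 1: $\rho>0$.} For $\rho=1$, $\nu$ is the total degree. We have
$\nu(A)=\nu(B)=d$, and so
$$
\nu(\cP)=\nu(\cQ)=M,\qquad M=\nu(b)+1-d\le0 .
$$
Suppose that $M<0$. By Lemma~\ref{pole}, the homogeneous parts
$\cP_M,\cQ_M$ of degree $M$ are Laurent polynomials in $z,w$. The nonzero
form $\cP_M\,dz/z+\cQ_M\,dw/w$ is closed. By Euler's identity it equals
$d\varphi$, where $\varphi=(\cP_M+\cQ_M)/M$. On the real plane, $\varphi$ is
smooth outside the origin and tends to zero at infinity.

Since $\nu(b)<d-1$, the homogeneous part of $\ba$ of degree $d$ is the
gradient of a nonzero real homogeneous polynomial $V$ of degree $d+1$. The
leading part of the identity $AP+BQ=0$ shows that $\varphi$ is a first
integral of the vector field $\nabla V$.

Every trajectory of $\nabla V$ through a point where $V\ne0$ is unbounded.
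Indeed, follow it in the direction in which $|V|$ increases. The rate of
increase is $|\nabla V|^2\ge(d+1)^2V^2/r^2$, so on a bounded trajectory $|V|$
would tend to infinity, which is absurd. Hence $\varphi=0$ on the open set
$V\ne0$, and $\varphi\equiv0$. This contradiction shows that $M=0$.

By Lemma~\ref{prop}, there are nonzero constants $\sigma_0,\omega$ with
$$
\cP\simeq\sigma_0,\qquad \cQ\simeq\omega\qquad\text{for all }\rho>0 .
$$
Since $\cP$ and $\cQ$ are complex conjugate on the real plane, we have
$\sigma_0=\overline\omega$.

\smallskip
{\bf Step 2: $\rho=0$.} Here $t=z$, and $\nu$ is the degree in $w$. By (A),
$\nu(\cP)=\nu(\cQ)=0$, and $\widehat\cP\to\sigma_0$, $\widehat\cQ\to\omega$ as
$z\to\infty$. By \eqref{const}, $\widehat\cQ\equiv\omega$.

The real nonconstant polynomial $AB$ depends on both $z$ and $w$, so
\eqref{lead} applies. It gives $\nu(A)=\nu(b)=\nu(B)-1$. Denoting this number
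by $m$, we can write
$$
A=\alpha(z)w^m+\dots,\qquad B=\beta(z)w^{m+1}+\dots,\qquad
b=-\omega\beta(z)w^m+\dots,
$$
and $\widehat\cP=-\omega z\beta/\alpha$. As $\widehat\cP$ has a finite nonzero
limit at infinity, the degree $l$ of $\alpha$ exceeds that of $\beta$ by one.
In particular $l\ge1$. The coefficient of $w^m$ in $b=A_z-B_w$ gives
$$
\alpha_z=-s\beta,\qquad s=\omega-m-1 .
$$
Hence $s\ne0$ and
\begin{equation}\label{Phat}
\widehat\cP=\frac\omega s\,\frac{z\alpha_z}\alpha,\qquad
\overline\omega=\sigma_0=\frac{\omega l}s .
\end{equation}
We record two consequences:
\begin{equation}\label{two}
\text{if $s$ is real, then $s=l$;}\qquad\qquad l\le m+1 .
\end{equation}
The first holds because $\omega$ is real when $s$ is. The second holds because
the degree of $A$ in $z$ equals the degree of $B$ in $w$.

A translation of the real plane replaces $\alpha(z)$ by $\alpha(z+z_0)$, with
$z_0\in\mathbb C$ arbitrary, and everything proved so far holds for any
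origin. So we may assume that $z=0$ is a root of $\alpha$, of multiplicity
$k\ge1$.

\smallskip
{\bf Step 3: $\rho<0$.} Let $J=(\rho_1,0)$ be the set of negative $\rho$ with
$\nu_\rho(AB)>0$, where for the moment $\rho_1=-\infty$ is allowed. By (A) and
\eqref{Phat}, for negative $\rho$ near $0$ we have
$$
\cP\simeq\sigma_1=\frac{\omega k}s,\qquad \cQ\simeq\omega,\qquad
b\simeq\mathrm{const}\cdot z^{k-1}w^m .
$$
By Lemma~\ref{prop}, the first two relations hold throughout $J$.

The third also persists. Otherwise, for some $\rho\in J$, the leading form of
$b$ would contain two monomials whose exponents differ by some
$(i,j)\ne(0,0)$. Then $i\rho+j=0$, and $i/\sigma_1+j/\omega=0$ by
\eqref{edge}. This gives $\rho=\omega/\sigma_1=s/k$. So $s$ is real and
negative, contrary to \eqref{two}.

By \eqref{lead}, on $J$ we now have
\begin{equation}\label{AB}
\nu_\rho(A)=k\rho+m,\qquad \nu_\rho(B)=(k-1)\rho+m+1 .
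\end{equation}
Consequently $\rho_1$ is finite, and
$$
\rho_1=-\frac{2m+1}{2k-1}.
$$

\smallskip
{\bf Step 4: $\rho=\rho_1$.} By continuity, \eqref{AB} still holds, and
$\nu(AB)=\nu(\cP)=\nu(\cQ)=0$. In particular
$\nu(A)=-(k+m)/(2k-1)<0$. So $A$ contains no monomial $w^j$ with $j\ge0$, and
$\widehat A(0)=0$. It follows that both functions
$$
\widehat\cP=\frac{t\,\widehat b\,\widehat B}{1+\widehat A\widehat B},\qquad
\widehat\cQ=-\frac{\widehat b\,\widehat A}{1+\widehat A\widehat B}
$$
vanish at $t=0$, and the constant in \eqref{const} is zero. By (A), they tend
to $\sigma_1$ and $\omega$ as $t\to\infty$. Thus $\rho_1\sigma_1+\omega=0$,
that is, $s=-k\rho_1$. So $s$ is real, and by \eqref{two}
$$
m+\frac12<\frac{k(2m+1)}{2k-1}=l\le m+1 .
$$
Since $l$ is an integer, $l=m+1$. This gives $k=m+1$ and $\rho_1=-1$.

By \eqref{AB}, $\nu_{-1}(A)=-1$ and $\nu_{-1}(B)=1$. If $z^iw^j$ occurs in
$A$, then $z^jw^i$ occurs in $B$, and hence $j-i\le-1$ and $i-j\le1$. Therefore
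$A/z$ is a polynomial in $zw=r^2$. In real terms,
$$
\ba=h_0(r^2)\,(x,y)+h(r^2)\,(y,-x)
$$
with real polynomials $h_0,h$. In polar coordinates $(r,\theta)$, the
functions $\kappa$ and $W$ depend only on $r$, and
$$
\eta=\frac{2\kappa}W\bigl(h\,r\,dr+h_0\,r^2d\theta\bigr).
$$
By \eqref{closed}, $\kappa h_0r^2/W$ is constant. It vanishes at $r=0$, and
$\kappa\not\equiv0$, so $h_0=0$. The constraint is of type \eqref{II}.
\end{proof}

\section{Motion of the mass point}

We now describe the Hamiltonian systems to which the two families reduce.

\subsection{Generalized Oscillator}

For the constraint \eqref{I} we have $\eta=d\ln(1+h^2)$, so
$\cN=(1+h^2)^{-1/2}$. The metric \eqref{G} is
\begin{equation}\label{flat}
G=dx^2+dY^2,\qquad Y=\int_0^y\frac{dy}{\sqrt{1+h(y)^2}} .
\end{equation}
It is the Euclidean metric of the whole plane if $d=1$, and of a strip if
$d\ge2$. The free system has the integral $\sqrt{1+h^2}\,\dot x$.

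\begin{rem}
The case $h(y)=y$ is the nonholonomic oscillator, whose reduction to the plane
is given in \cite{BBM}. Constraints of the form \eqref{I} with a general
function $h$ are well known, see \cite{BFM,BM}.
\end{rem}

\subsection{Generalized Heisenberg System}

The constraint \eqref{II} can be written as $\dot q_3=-f(r)\dot\theta$, where
$f=r^2h(r^2)$ has degree $d+1$. Here $W=1+f^2/r^2$ and $\kappa=f_r/r$. From
\eqref{eta} and \eqref{G} we get
\begin{equation}\label{rev}
\cN=\exp\Bigl(-\int_0^r\frac{ff_r\,dr}{r^2+f^2}\Bigr),\quad
G=\cN^2dr^2+R^2d\theta^2,\quad R=\cN\sqrt{r^2+f^2}.
\end{equation}
Differentiation gives
\begin{equation}\label{Rr}
R_r=\frac{\cN}{\sqrt W}=\frac R{rW}.
\end{equation}
Thus $R$ increases from $0$ to a finite limit as $r\to\infty$. Define $Z(r)$
by $Z_r=\cN rh/\sqrt W$. Then $R_r^2+Z_r^2=\cN^2$, so $G$ is the metric of
the surface of revolution $(R\cos\theta,R\sin\theta,Z)$. The Clairaut integral
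of the free system is $\cN(r^2+f^2)\dot\theta$.

By \eqref{Rr}, the Gaussian curvature is
$$
K=-\frac1{\cN R}\Bigl(\frac{R_r}{\cN}\Bigr)_r=\frac{rW_r}{2WR^2}.
$$
Together with \eqref{Rr}, this gives $(1/W)_r=-K(R^2)_r$. If $K$ is constant,
then $KR^2=1-1/W$, and so $rW_r=2(W-1)$. This means that $h$ is constant.
Conversely, for constant $h$ we have $R=r/\sqrt{1+h^2r^2}$ and $K=h^2$, which
is the reduction of the Heisenberg system to a hemisphere found in
\cite{BBM}. Combining these computations with Theorem~\ref{main}, we obtain
the following result.

\begin{teo}\label{geom}
For every Hamiltonizable polynomial nonholonomic constraint, the system
\eqref{red} reduces by a change of time to the motion of a mass point in a
potential field on a plane, on a plane strip, or on a surface of revolution.
The free system has an integral linear in the velocities and is integrable by
quadratures. The metric $G$ has constant curvature exactly for the constraints
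\eqref{I}, where $K=0$, and for the constraints \eqref{II} with constant $h$,
where $K=h^2$.
\end{teo}

In particular, no polynomial nonholonomic constraint leads to the Lobachevsky
plane.

\subsection{Nonpolynomial Constraints}\label{nonpol}

The polynomial hypothesis in Theorem~\ref{main} is essential. Let $\Pi>0$
satisfy
\begin{equation}\label{Liou}
\Pi\,\Delta\Pi=1+|\nabla\Pi|^2,
\end{equation}
and put $\ba=(\Pi_y,-\Pi_x)$. Then $\kappa=\Delta\Pi>0$ and $W=\kappa\Pi$.
Hence $\eta=2\,d\ln\Pi$, and $\cN=1/\Pi$ is a reducing multiplier.

Equation \eqref{Liou} is Liouville's equation $\Delta\ln\Pi=\Pi^{-2}$. It has
the classical solutions $\Pi=(1+|\psi|^2)/(2|\psi_z|)$ with $\psi(z)$
holomorphic. For $\psi=z^3+1$ we get
$$
\Pi=\frac{2+r^6+2(x^3-3xy^2)}{6r^2}.
$$
The corresponding constraint has rational coefficients that are singular only
at the origin. Another solution is $\Pi=\sqrt2\cosh y+\cos x$, known in
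hydrodynamics from Stuart's vortices \cite{St}. It gives the constraint
$$
\dot q_3=\sqrt2\,\sinh q_2\;\dot q_1+\sin q_1\;\dot q_2,
$$
which is analytic on the whole plane. Neither constraint is invariant under a
one-parameter group of motions of the plane, since $\Pi=W/\kappa$ is not.

\section{Projective transformations}

In this section $U=0$. For the Heisenberg constraint
$\dot q_3=q_2\dot q_1-q_1\dot q_2$, formula \eqref{red} gives $\lambda=0$. Its
trajectories are therefore the straight lines that satisfy the constraint. We
call two systems {\it projectively equivalent\/} if a diffeomorphism between
some open subsets of their configuration spaces takes the unparameterized
trajectories of one to those of the other. The question of \cite{BBM} can be
asked for the reduced trajectories in the plane or for the trajectories in
space, and the answers differ.

\begin{teo}\label{proj}
Consider a free system with a Hamiltonizable polynomial nonholonomic
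constraint.
\begin{itemize}
\item[\rm(a)] Its reduction is projectively equivalent to the reduced
Heisenberg system if and only if the constraint is of type \eqref{I}, or of
type \eqref{II} with constant $h$. For the nonholonomic oscillator, an
equivalence is given on the whole plane by
$(q_1,q_2)\mapsto(q_1,\operatorname{arsinh}q_2)$.
\item[\rm(b)] In $\mathbb R^3$, it is projectively equivalent to the
Heisenberg system if and only if the constraint is of type \eqref{II} with
constant $h$.
\end{itemize}
\end{teo}

\begin{proof}
(a) The reduced trajectories are the geodesics of the analytic metric $G$. By
Beltrami's theorem \cite{Be}, the geodesics of a surface can be mapped locally
to straight lines if and only if its curvature is constant. It remains to
apply Theorem~\ref{geom} and formula \eqref{flat}.

(b) For type \eqref{II} with constant $h$, it suffices to rescale $q_3$.

For the converse we use the following classical fact, see \cite{Nu,MN}. For an
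equation $d^3u/d\xi^3=F(\xi,u,u_1,u_2)$, where $u_k=d^ku/d\xi^k$, put
$D=\partial_\xi+u_1\partial_u+u_2\partial_{u_1}+F\partial_{u_2}$. Then the
vanishing of the W\"unschmann expression
$$
\mathcal W=9D^2F_{u_2}-27DF_{u_1}-18F_{u_2}DF_{u_2}+18F_{u_1}F_{u_2}
+4F_{u_2}^3+54F_u
$$
is invariant under contact transformations of the variables $(\xi,u,u_1)$.

For the Heisenberg system take $\xi=x$, $u=(q_3+xy)/2$, $u_1=y$. The
constraint becomes $du=u_1d\xi$, and the trajectories are given by $F=0$. So
$\mathcal W=0$.

For type \eqref{I} take $(\xi,u,u_1)=(x,q_3,h(y))$, and for type \eqref{II}
take $(\xi,u,u_1)=(-\theta,q_3,f(r))$. These are local coordinates on a dense
open set, and the constraint is again $du=u_1d\xi$. By \eqref{flat} and
\eqref{rev}, generic trajectories satisfy
$$
u_2^2=c\,\Phi(u_1)-\Psi(u_1),
$$
where the constant $c$ depends on the trajectory, and
\begin{align*}
\Phi&=h_y^2(1+h^2), &\Psi&=0 &&\text{for type \eqref{I}},\\
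\Phi&=f_r^2(r^2+f^2)R^2, &\Psi&=f_r^2(r^2+f^2) &&\text{for type \eqref{II}}.
\end{align*}
Differentiating and eliminating $c$, we obtain
$F=\Gamma(u_1)u_2^2+\Gamma_0(u_1)$ with $\Gamma=\Phi'/(2\Phi)$, where the
prime now denotes $d/du_1$. Then $\mathcal W$ is a polynomial in $u_2$, and
the coefficient of $u_2^3$ is
$$
-9\Gamma''-18\Gamma\Gamma'-4\Gamma^3
=-\tfrac{27}2\,\Phi^{-1/3}\bigl(\Phi^{1/3}\bigr)'''.
$$

The tangents to the trajectories through a point fill the constraint plane.
A projective equivalence is therefore a contact transformation between the two
third-order equations, and $\mathcal W=0$ on an open set. It follows that
$\Phi=S(u_1)^3$ for a polynomial $S$ of degree $n\le2$. By analyticity, this
identity holds for all $y$, or for all $r>0$, respectively.

For type \eqref{I} it reads $h_y^2(1+h^2)=S(h)^3$. By Lemma~\ref{simple},
$1+h^2$ has a simple complex root, and $h_y\ne0$ there. So the left-hand side
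has a simple root and is not a cube.

For type \eqref{II} we compare the growth of the two sides as $r\to\infty$.
Since $R$ has a finite positive limit, $4d+2=3n(d+1)$. With $n\le2$ this
forces $n=d=1$, so $h$ is constant.
\end{proof}

\section{Conclusion}

We close with some questions that are not settled here.

Theorems~\ref{main} and~\ref{geom} solve the parameterization and
integrability problems of \cite{BBM} for polynomial constraints. We have not
treated these problems for arbitrary smooth constraints, and
Section~\ref{nonpol} shows that the list of solutions is then larger. The
rational example given there has a real pole. It is natural to ask whether a
Hamiltonizable nonholonomic constraint with rational coefficients and no real
poles must have a continuous symmetry in the plane. We also do not know
whether the free systems defined by \eqref{Liou} are integrable.

For a polynomial nonholonomic constraint outside the families \eqref{I} and
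\eqref{II}, no invariant density of the free system can be smooth and positive
near a state of rest. Singular invariant measures are not excluded by our
argument, and a description of the polynomial constraints that admit an
algebraic one remains to be found.

\end{document}
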